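\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Li}{\mathscr{L}^{\infty}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tn}{\mathsf{n}}
\newcommand{\tv}{\mathsf{v}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tor}{\mathsf{t}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{On a Morita equivalence between the duals of quantized Kac--Moody groups and of their motion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $K_q$, $0<q<1$, be the quantized unitary form of a symmetrizable Kac--Moody group. At an arbitrary set of nodes of its Dynkin diagram, replace $SU_q(2)$ by Woronowicz' $\widetilde{E}_q(2)$. We show that the resulting von Neumann bialgebra is a unitary 2-cocycle twist of that of $K_q$, and that different sets of nodes give non-cohomologous cocycles. The operator which implements the equivalence is bounded below if and only if an explicit series over the positive roots converges. For quantum loop groups it always does, and the equivalence then holds for C$^*$-bialgebras. In finite type, we identify the twists with those coming from the quantum flag manifolds. The case of one node is a theorem of De Commer.
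\end{abstract}

\noindent\emph{Keywords}: cocycle twisting; Morita equivalence; von Neumann bialgebra; Kac--Moody group; quantum flag manifold

\medskip
\noindent AMS \emph{Mathematics subject classification}: 20G42; 46L65; 17B37; 17B67

\section*{Introduction}

De Commer proved in \cite{DC1} that $\Li(SU_q(2))$ and $\Li(\widetilde{E}_q(2))$ differ by a unitary 2-cocycle, so that the duals of these quantum groups are Morita equivalent. Now $SU(2)$ is the building block of all compact semisimple groups, and more generally of the unitary forms of Kac--Moody groups. Such a group $K$ is generated, inside its complexification, by a torus and by one copy of $SU(2)$ for each node of a Dynkin diagram $I$. Choose $S\subseteq I$. At the nodes outside $S$, replace $SU(2)$ by the group $\widetilde{E}(2)\subseteq SL(2,\mathbb{C})$ of lower triangular matrices with unitary diagonal. We call the group generated in this way a \emph{motion group}. In finite type it is the semidirect product of a compact Levi subgroup with the unipotent radical of a parabolic subgroup.

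We prove that the theorem of \cite{DC1} extends to all these groups: for every symmetrizable Cartan matrix, every $S$ and every $0<q<1$, the quantized motion group is a unitary cocycle twist of $K_q$ (Theorem \ref{Main}). Outside finite type the groups are infinite-dimensional. The statement then concerns von Neumann bialgebras, as in \cite{DC4}, and no invariant weights are claimed. A new phenomenon also appears there. The operator which links the two sides is bounded below exactly when
\[\sum_{\alpha}\mathrm{mult}(\alpha)\,q^{2(\rho,\alpha)}<\infty,\]
the sum being over the positive roots not supported in $S$ (Theorem \ref{Cont}). For quantum loop groups this holds for all $q$, and leads to a C$^*$-algebraic version of the equivalence.

Let us describe the closest earlier work. In rank one, the extended quantum $SU(1,1)$ group was added to the picture in \cite{DC3}. For semisimple $K$, the infinitesimal linking objects were studied in \cite{DC5} and related to quantum flag manifolds in \cite{DCN}. Tomatsu \cite{Tom} showed that the full quantum flag manifold gives a type $I$ factor, deduced from \cite{DC2} that there is an associated twist of $K_q$, and computed its intrinsic group. We identify this twist, and its analogues for all flag manifolds, in Theorem \ref{Flag}.

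The approach through flag manifolds depends on the Haar state and on the longest element of the Weyl group, so we need a different one. We compare the two sides by a wave operator $\lim_n v^{-n}s^n$, where $s$ is a highest weight matrix coefficient of $K_q$ and $v$ is a group-like unitary of the motion group. In rank one this idea belongs to Woronowicz' contraction procedure \cite{Wor2}, and our formula (\ref{EqX}) extends the formula for $\Delta_{0+}(L_{0+})$ in \cite{DC1}. The representations of $K_q$ which we use are those of Soibelman \cite{KS}; see \cite{Tan2} for the Kac--Moody case. For $S=\emptyset$, their counterparts for the motion group are a Hilbert space form of the Feigin homomorphisms \cite{Ber}.

The paper is organized as follows. \emph{The first section} introduces the von Neumann algebras. In \emph{the second section} we construct the wave operator, and in \emph{the third section} we use it to determine all intertwiners. \emph{The fourth section} contains the main theorem, and \emph{the fifth section} its C$^*$-algebraic version. \emph{The sixth section} deals with finite type.

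\medskip
\emph{Conventions and notation}

\medskip
We fix $0<q<1$, and $\mathbb{N}$ contains $0$. Scalar products are linear in the first variable. We write $\odot$, $\otimes$ and $\bar{\otimes}$ for algebraic, minimal (or Hilbert space) and von Neumann algebraic tensor products. The letter $C$ denotes constants which do not depend on the integers $n$ and $p$. We put $(z;t)_p=\prod_{k=0}^{p-1}(1-zt^k)$.

A \emph{von Neumann bialgebra} is a von Neumann algebra $M$ with a faithful, normal, unital, coassociative $^*$-homomorphism $\Delta:M\to M\bar{\otimes}M$. A \emph{unitary 2-cocycle} is a unitary $\Omega\in M\bar{\otimes}M$ with $(\Omega\otimes1)(\Delta\otimes\iota)(\Omega)=(1\otimes\Omega)(\iota\otimes\Delta)(\Omega)$. It is \emph{cohomologous} to the cocycles $(y^*\otimes y^*)\Omega\Delta(y)$ with $y\in M$ unitary. The von Neumann algebra generated by a set of closed operators is the smallest one with which they are affiliated.

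\section{Quantized Kac--Moody groups and their motion groups}

\subsection{Matrix coefficients}

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with $I$ finite and with Weyl group $W$. Fix a lattice $\Lambda$ with a non-degenerate symmetric rational form, containing linearly independent simple roots $\alpha_i$ and fundamental weights $\omega_i$. Thus $(\alpha_i,\alpha_j)=d_ia_{ij}$ and $(\omega_i,\alpha_j)=d_i\delta_{ij}$ with positive integers $d_i$, and $\langle\lambda,i\rangle=(\lambda,\alpha_i)/d_i$ is an integer for $\lambda\in\Lambda$. Put $q_i=q^{d_i}$ and $\rho=\sum_i\omega_i$. Let $T$ be the torus with characters $\chi_\lambda$, $\lambda\in\Lambda$.

The Hopf $^*$-algebra $U$ is generated by self-adjoint group-like elements $K_\mu$, forming a copy of $\Lambda$, and by $E_i$ and $F_i=E_i^*$. They satisfy the quantum Serre relations and
\[K_\mu E_iK_\mu^{-1}=q^{(\mu,\alpha_i)/2}E_i,\qquad [E_i,F_j]=\delta_{ij}\frac{K_{\alpha_i}^2-K_{\alpha_i}^{-2}}{q_i-q_i^{-1}},\]
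and $\Delta(E_i)=E_i\otimes K_{\alpha_i}+K_{\alpha_i}^{-1}\otimes E_i$. Let $U^+$ be the subalgebra generated by all $E_i$, and $U_i$ the one generated by $E_i,F_i,K_{\alpha_i}^{\pm1}$.

For dominant $\lambda$, let $V_\lambda$ be the simple module with highest weight vector $\xi_\lambda$. It is a sum of finite-dimensional $U_i$-modules for each $i$, and it has the same character as for $q=1$ \cite{Tan1}. Its invariant Hermitian form with $\|\xi_\lambda\|=1$ is positive definite. Indeed, the Gram matrix of the vectors $F_{i_1}\cdots F_{i_k}\xi_\lambda$ of a given weight is continuous in $q\in(0,1]$, has constant rank, and is positive semidefinite at $q=1$ \cite[Theorem 11.7]{Kac}.

Vectors $\eta,\eta'\in V_\lambda$ will always be weight vectors, and sums over them run over an orthonormal basis. If $\eta$ has weight $\lambda-\beta$, we call $\beta(\eta)=\beta$ its \emph{depth}. The functionals $u_{\eta,\eta'}=\langle\,\cdot\,\eta',\eta\rangle$ on $U$ span an algebra $\Os$. We put
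\[x_\eta=u_{\eta,\xi_\lambda},\qquad s_\lambda=x_{\xi_\lambda}.\]
The $x_\eta$ span a subalgebra $\Os^+$, since $\xi_\lambda\otimes\xi_\mu$ generates a copy of $V_{\lambda+\mu}$. Evaluating on monomials in the $F_i$, one finds
\begin{equation}\label{EqCom}s_\lambda s_\mu=s_{\lambda+\mu},\qquad x_\eta s_\mu=q^{(\mu,\beta(\eta))}s_\mu x_\eta.\end{equation}

We now fix $S\subseteq I$ and a common multiple $c>0$ of the $d_i$. Put
\[c_i=c/d_i,\qquad\varpi=\sum_{i\notin S}c_i\omega_i,\qquad s=s_\varpi,\qquad r=q^c=q_i^{c_i}.\]

\begin{Def} The \emph{degree} of $\beta=\sum_i\beta_i\alpha_i$ is $\sum_{i\notin S}\beta_i$. The degree of $\eta$, and of $x_\eta$, is that of $\beta(\eta)$. The elements $x_\eta$ of degree at most one are called \emph{generators}.\end{Def}

By (\ref{EqCom}), we have $xs=r^{\deg x}sx$ for $x=x_\eta$. In $V_{n\varpi}$, only the multiples of the highest weight vector have degree zero.

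\begin{Lem}\label{LemGen} Let $x=x_\eta$. For large $n$, the element $s^nx$ is a polynomial in the generators. If $\eta\in V_\varpi$, the generators coming from $V_\varpi$ suffice.\end{Lem}

\begin{proof} Put $\partial_ix_\eta=x_{F_i\eta}$ and $k_ix_\eta=x_{K_{\alpha_i}\eta}$, so that
\[\partial_i(xy)=\partial_i(x)k_i(y)+k_i^{-1}(x)\partial_i(y).\]
The claim is clear for $s_\lambda$, so it suffices to pass from $x$ to $\partial_ix$. If $i\in S$, then $\partial_i$ preserves the degree and kills $s$, and we are done. If $i\notin S$, apply $\partial_i$ to $xs=r^dsx$, where $d=\deg x$. This gives
\[r^d(r^{3/2}-r^{-1/2})\,s\,\partial_ix=r^d\,\partial_i(s)k_i(x)-k_i^{-1}(x)\partial_i(s),\]
and $\partial_is$ is a generator coming from $V_\varpi$.\end{proof}

\subsection{Representations attached to words}

Restriction to $U_i$ maps $\Os$ into $\mathrm{Pol}(SU_{q_i}(2))$. The latter is generated by the coefficients $u_{jk}=u_{\eta_j,\eta_k}$ of the two-dimensional module, where $\eta_1=F_i\eta_0$. On $l^2(\mathbb{Z})$, with basis $(\delta_k)$, and on its subspace $l^2(\mathbb{N})$, consider
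\[\tv\delta_k=\delta_{k+1},\qquad\tn\delta_k=q_i^k\delta_k,\qquad\ta\delta_k=(1-q_i^{2k+2})^{1/2}\delta_{k+1},\]
the last operator only for $k\geq0$. The matrices
\[\big(\theta_i(u_{jk})\big)=\begin{pmatrix}\ta&\tn\\-q_i\tn&\ta^*\end{pmatrix},\qquad\big(\theta_i^0(u_{jk})\big)=\begin{pmatrix}\tv&0\\-q_i\tn&\tv^{-1}\end{pmatrix}\]
define representations of the algebra $\Os$ on the finitely supported vectors in $l^2(\mathbb{N})$ and $l^2(\mathbb{Z})$ respectively. They are the defining matrices of $SU_{q_i}(2)$ and $\widetilde{E}_{q_i}(2)$ in their standard irreducible representations. We put
\[\pi_i=\theta_i\quad(i\in S),\qquad\pi_i=\theta_i^0\quad(i\notin S).\]
We add a letter $\tor$ for the torus. The operator $\pi_\tor(u_{\eta,\eta'})=\theta_\tor(u_{\eta,\eta'})$ is multiplication by $\langle\eta',\eta\rangle\chi_{\mathrm{wt}(\eta)}$ on the trigonometric polynomials in $L^2(T)$.

For words $\bi$ in the alphabet $I\sqcup\{\tor\}$, define representations $\pi_\bi$ of $\Os$ by
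\begin{equation}\label{EqConv}\pi_{\bi\bj}(u_{\eta,\eta''})=\sum_{\eta'}\pi_\bi(u_{\eta,\eta'})\otimes\pi_\bj(u_{\eta',\eta''}),\end{equation}
and define $\theta_\bi$ in the same way. The empty word gives the counit. The sums are finite, since each $U_i$ acts locally finitely. We write $\Hs_\bi\subseteq\Ks_\bi$ for the Hilbert spaces of $\theta_\bi$ and $\pi_\bi$, and $\Ds_\bi\subseteq\Ks_\bi$ for the algebraic tensor product of the above domains. Each $\pi_\bi(u)$ has a formal adjoint $\pi_\bi(u)^\dagger$ which preserves $\Ds_\bi$, and so is closable.

If $\mu$ is dominant and $\langle\mu,i\rangle=0$ for $i\in S$, then $v_\mu=\pi_\bi(s_\mu)$ is unitary. It is the tensor product of the operators $\tv^{\langle\mu,i\rangle}$ and $\chi_\mu$ over the letters of $\bi$. We write $v=v_\bi=\pi_\bi(s)$, so that $v_{\bi\bj}=v_\bi\otimes v_\bj$.

\begin{Lem}\label{LemUni} For each $V_\lambda$ and each word $\bi$, the matrices
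\[\big(\theta_\bi(u_{\eta,\eta'})\big)_{\eta,\eta'}\quad\textrm{and}\quad\big(q^{(\rho,\beta(\eta')-\beta(\eta))}\theta_\bi(u_{\eta,\eta'})^*\big)_{\eta,\eta'}\]
are unitary. In particular $\|\theta_\bi(u_{\eta,\eta'})\|\leq q^{(\rho,\beta(\eta)-\beta(\eta'))}$ for unit vectors $\eta,\eta'$.\end{Lem}

\begin{proof} For a letter $i$, these matrices come from a unitary representation of $SU_{q_i}(2)$ and from its unitary conjugate, as $(\rho,\alpha_i)=d_i$. For $\tor$ the claim is trivial. By (\ref{EqConv}), both matrices are multiplicative in the word.\end{proof}

Fix a reduced word $\bw$ for each $w\in W$.

\begin{Lem}\label{LemRed} If $\bi$ ends in $\tor$, then $\theta_\bi$ is unitarily equivalent to a direct summand of a multiple of some $\theta_{\bw\tor}$. Here $w$ is obtained from $\bi$ by deleting the letters $\tor$ and applying braid moves and moves $ii\to i$.\end{Lem}

\begin{proof} We use the following facts from Soibelman's theory in semisimple rank at most two \cite[Chapter 3]{KS}. The representation $\theta_{\tor\tor}$ is a multiple of $\theta_\tor$, and $\theta_{\tor i}\cong\theta_{i\tor}$. The two sides of a braid relation, followed by $\tor$, give equivalent representations. Finally, $\theta_{i\tor}$ is quasi-equivalent to the regular representation of the compact quantum group generated by $SU_{q_i}(2)$ and $T$, so $\theta_{ii\tor}$ is contained in a multiple of it. By (\ref{EqConv}), these moves can be made inside a longer word. By Tits' solution of the word problem in $W$, they lead to some $\bw\tor$.\end{proof}

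\subsection{The von Neumann algebras}

Let $\theta$, $\pi$, $\Hs$ and $\Ks$ be the direct sums over all words ending in $\tor$. The domain $\Ds$ of $\pi$ is the algebraic direct sum of the $\Ds_\bi$.

\begin{Def} The \emph{von Neumann algebra of $K_q$} is the algebra $M\subseteq B(\Hs)$ generated by $\theta(\Os)$. The \emph{von Neumann algebra of the quantized motion group} is the algebra $M_S\subseteq B(\Ks)$ generated by the closures of the $\pi(x)$, with $x$ a generator.\end{Def}

Elements of these algebras are bounded families $y=(y_\bi)$. For any such family, let $\Delta(y)$ be the operator on the tensor square with components
\[\Delta(y)_{\bi,\bj}=y_{\bi\bj}.\]
By (\ref{EqConv}), $\Delta$ is the unique normal unital $^*$-homomorphism on $M_S$ such that
\begin{equation}\label{EqDelta}\Delta\big(\overline{\pi(x_\eta)}\big)=\overline{\sum_{\eta'}\pi(u_{\eta,\eta'})\otimes\pi(x_{\eta'})}\end{equation}
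for all generators, the closure being taken from $\Ds\odot\Ds$.

Let $\mathrm{Mor}(\bi,\bj)$ be the part of $M'$ in $B(\Hs_\bi,\Hs_\bj)$. These spaces are stable under tensor products, by (\ref{EqConv}). Hence $\Delta(M)\subseteq(M'\bar{\otimes}M')'=M\bar{\otimes}M$. Coassociativity is clear. Moreover $\Delta$ is faithful on $M$, since $\theta_{\bi\tor}$ is a multiple of $\theta_\bi$. So $(M,\Delta)$ is a von Neumann bialgebra. For $M_S$ this will be part of Theorem \ref{Main}.

\section{The wave operator}

For a finite set $F$ of generators, let $\overline{\pi_\bi(F)}$ be the closure of the column $(\pi_\bi(x))_{x\in F}$.

\begin{Prop}\label{Wave} Let $\bi$ be any word.
\begin{enumerate}
\item The norm limit $X_\bi=\lim_nv^{-n}\theta_\bi(s)^n:\Hs_\bi\to\Ks_\bi$ exists, and is injective.
\item The increasing union $\Ds'_\bi=\bigcup_nv^{-n}X_\bi\Hs_\bi$ is a core for each $\overline{\pi_\bi(F)}$, and $\overline{\pi_\bi(x)}X_\bi=X_\bi\theta_\bi(x)$ for every generator $x$.
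\end{enumerate}\end{Prop}

\begin{proof} For the empty word there is nothing to prove. Assume the result for $\bj$, and let $\bi=i\bj$. We drop the index $\bi$. Note that $v^{\pm1}$ preserves the domain of $\overline{\pi(F)}$, and that $\pi(x)v^{-n}=r^{-n\deg x}v^{-n}\pi(x)$.

We have $\pi_i(u_{\eta,\eta'})=0$ unless $\deg\eta'\leq\deg\eta$. So for $x_\eta\in F$, the second legs in
\begin{equation}\label{EqStep}\pi(x_\eta)=\sum_{\eta'}\pi_i(u_{\eta,\eta'})\otimes\pi_\bj(x_{\eta'})\end{equation}
involve only a finite set $F'$ of generators. Both $\Ds_\bj$ and $\Ds_\bj'$ are cores for $\overline{\pi_\bj(F')}$. Hence $\Ds_i\odot\Ds'_\bj$ is a core for $\overline{\pi(F)}$, and (\ref{EqStep}) holds on it with closures in the second leg. If $i\in S$ or $i=\tor$, the proposition follows at once, with $X=1\otimes X_\bj$. From now on $i\in I\setminus S$.

\medskip
\emph{Step 1: the limit.} Put $a=s_{\omega_i}$ and $b=x_{F_i\xi_{\omega_i}}$. Then $ba=q_iab$, and $b$ has norm at most $q_i$ in $\theta$ and in $\theta_\bj$, by Lemma \ref{LemUni}. We have
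\[\theta(a)=\ta\otimes\theta_\bj(a)+\tn\otimes\theta_\bj(b),\]
while $\theta(s_\mu)=1\otimes\theta_\bj(s_\mu)$ if $\langle\mu,i\rangle=0$. Throughout the proof we write $m=nc_i$, so that $q_i^m=r^n$. The $q$-binomial formula gives
\begin{equation}\label{EqPow}\theta(s)^n=\sum_{p=0}^m\qbin{m}{p}\,\ta^{m-p}\tn^p\otimes\theta_\bj(s_{n\varpi-p\omega_i}b^p).\end{equation}
The Gaussian binomials, in base $q_i^2$, are uniformly bounded and tend to $(q_i^2;q_i^2)_p^{-1}$ as $m\to\infty$. So the $p$-th term has norm at most $Cq_i^p$.

The operators $\tv^{-k}\ta^k$ converge in norm to $\tL:l^2(\mathbb{N})\to l^2(\mathbb{Z})$, where $\tL\delta_k=(q_i^{2k+2};q_i^2)_\infty^{1/2}\delta_k$. This operator is bounded below, and
\begin{equation}\label{EqL}\tL\ta=\tv\tL,\qquad\tL\tn=\tn\tL,\qquad\tL\ta^*=\tv^{-1}(1-\tn^2)\tL.\end{equation}
By induction $X_\bj\theta_\bj(s_\mu)=v_\mu X_\bj$. As $s_{n\varpi-p\omega_i}=s^{n-p}s_{p(\varpi-\omega_i)}$ for $n\geq p$, we get $v_\bj^{-n}\theta_\bj(s_{n\varpi-p\omega_i})\to v_{\omega_i}^{-p}X_\bj$. By dominated convergence, the limit $X$ exists and
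\begin{equation}\label{EqX}X=\sum_{p=0}^\infty(q_i^2;q_i^2)_p^{-1}\,\tv^{-p}\tL\tn^p\otimes v_{\omega_i}^{-p}X_\bj\theta_\bj(b^p).\end{equation}
Put $L=\tL\otimes X_\bj$ and $X^{(n)}=v^{-n}L\theta(s)^n$. By (\ref{EqPow}) and (\ref{EqL}), also $X^{(n)}\to X$ in norm.

\medskip
\emph{Step 2: the intertwining relation.} Let $x=x_\eta\in F$ have degree $d$. The operators $\pi_i(u_{\eta,\eta'})\tL$ are bounded. So $L\Hs_\bi$ lies in the domain of $\overline{\pi(F)}$, and
\[\overline{\pi(x)}L=\sum_{\eta'}\pi_i(u_{\eta,\eta'})\tL\otimes X_\bj\theta_\bj(x_{\eta'}).\]
By (\ref{EqL}) we have $\tL\theta_i(u)=\widetilde{\pi}_i(u)\tL$, where
\[\big(\widetilde{\pi}_i(u_{jk})\big)=\big(\pi_i(u_{jk})\big)+\begin{pmatrix}0&\tn\\0&-\tv^{-1}\tn^2\end{pmatrix}.\]
The entry $(j,k)$ is homogeneous in $\tn$ of degree $j-k$ in the first summand, and of degree $j-k+2$ in the second. The restriction of $u_{\eta,\eta'}$ to $U_i$ is a combination of monomials in the $u_{jk}$ for which the numbers $j-k$ add up to $\deg\eta-\deg\eta'$. It follows that $R=L\theta(x)-\overline{\pi(x)}L$ is a finite linear combination of operators
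\[(\tv^e\otimes1)L(\tn^t\otimes\theta_\bj(y)),\qquad y=x_{\eta'},\quad t\geq0,\quad t+\deg y\geq2.\]
Using $xs^n=r^{nd}s^nx$, we obtain
\begin{equation}\label{EqErr}\overline{\pi(x)}X^{(n)}=X^{(n)}\theta(x)-r^{-nd}v^{-n}R\,\theta(s)^n.\end{equation}
By (\ref{EqCom}) and (\ref{EqPow}), the operator $v^{-n}L(\tn^t\otimes\theta_\bj(y))\theta(s)^n$ equals
\[\sum_{p=0}^m\qbin{m}{p}\,q_i^{t(m-p)}q^{(n\varpi-p\omega_i,\beta(\eta'))}\;\tv^{-p}\tL\tn^{p+t}\otimes v_{\omega_i}^{-p}X_\bj\theta_\bj(yb^p).\]
Now $(n\varpi-p\omega_i,\beta(\eta'))\geq d_i(m-p)\deg y$. So the scalar in the $p$-th term, multiplied by the norm of the second leg, is at most $Cq_i^{2(m-p)}q_i^p=Cr^nq_i^{m-p}$. The first legs are contractions whose adjoints tend strongly to zero as $p\to\infty$. Since $d\leq1$, the last term of (\ref{EqErr}) therefore tends weakly to zero.

The graph of $\overline{\pi(F)}$ is weakly closed. Hence $X\Hs_\bi$, and with it $\Ds'$, lies in its domain, and $\overline{\pi(x)}X=X\theta(x)$.

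\medskip
\emph{Step 3: the core property.} The core $\Ds_i\odot\Ds_\bj'$ is contained in $\bigcup_nv^{-n}L\Hs_\bi$. So it suffices to show that each $L\zeta$ lies in the closure of $\Ds'$ for the graph norm. Put $\zeta_n=(\ta^m\otimes\theta_\bj(s)^n)\zeta$, so that $L\zeta_n=v^nL\zeta$. As $\|\tn\ta^m\|\leq r^n$, formula (\ref{EqX}) gives $(X-L)\zeta_n\to0$. Thus $v^{-n}X\zeta_n\to L\zeta$.

The description of $\widetilde{\pi}_i$ gives $\|\theta_i(u_{\eta,\eta'})\ta^m\|\leq Cr^{n(\deg\eta-\deg\eta')}$, and (\ref{EqCom}) gives $\|\theta_\bj(x_{\eta'}s^n)\|\leq Cr^{n\deg\eta'}$. So the vectors
\[\overline{\pi(x)}v^{-n}X\zeta_n=r^{-nd}v^{-n}X\theta(x)\zeta_n\]
are bounded for each $x\in F$. A subsequence of $v^{-n}X\zeta_n$ therefore converges weakly in the graph, which is enough.

\medskip
\emph{Step 4: injectivity.} The kernel of $X$ consists of the $\zeta$ with $\theta(s)^n\zeta\to0$. By Step 2 it is invariant under $\theta(b)$. The column with entries $\theta(a),\theta(b)$ is obtained from the one with entries $1\otimes\theta_\bj(a),1\otimes\theta_\bj(b)$ by applying the unitary matrix $(\theta_i(u_{jk})\otimes1)$. Hence the two columns formed by all products of length $m$ in $a$ and $b$ also differ by a unitary matrix acting on the first leg. Multiply both on the left by $1\otimes\theta_\bj(s_{n\varpi-m\omega_i})$ and collect proportional entries. This gives
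\[\|(1\otimes\theta_\bj(s)^n)\zeta\|^2\leq\sum_{p=0}^m\qbin{m}{p}\,\|\theta(s_{n\varpi-p\omega_i}b^p)\zeta\|^2.\]
If $X\zeta=0$, each term on the right tends to zero, and is dominated by $Cq_i^{2p}$. So $(1\otimes X_\bj)\zeta=0$, and $\zeta=0$.\end{proof}

\noindent\emph{Remark:} The use of weak convergence in Step 2 follows the computation of the coproduct of the unbounded generator of $\widetilde{E}_q(2)$ in \cite{Wor2} and \cite{DC1}. It is here that the degree has to be at most one.

\section{Determining the intertwiners}

Let $\xi_{w\lambda}\in V_\lambda$ be a unit vector of weight $w\lambda$. For $S=I$, the following lemma is due to Soibelman \cite{KS}.

\begin{Lem}\label{LemDem} Let $\bw$ be any reduced word for $w$, and let $\lambda$ be dominant.
\begin{enumerate}
\item If $\eta\in V_\lambda$ is orthogonal to $U^+\xi_{w\lambda}$, then $\pi_{\bw\tor}(x_\eta)=0$.
\item Let $\bw=i\bw_1$, where $\bw_1$ represents $w_1$. Put $l=\langle w_1\lambda,i\rangle$ and $\eta_p=F_i^p\xi_{w_1\lambda}$. For $0\leq p\leq l$, the operator $\pi_{\bw\tor}(x_{\eta_p})$ is a non-zero multiple of
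\[\pi_i(u_{00})^{l-p}\tn^p\otimes\pi_{\bw_1\tor}(x_{\eta_0}).\]
\end{enumerate}
In particular $\pi_{\bw\tor}(x_{\xi_{w\lambda}})$ is a non-zero multiple of an operator $\tn^{l_1}\otimes\cdots\otimes\tn^{l_N}\otimes\chi_\lambda$.\end{Lem}

\begin{proof} The first claim is clear for $w=1$. In the notation of the second, the $\eta_p$ span a simple $U_i$-module with highest vector $\eta_0$, and $\eta_l$ is a multiple of $\xi_{w\lambda}$. As $F_i\eta_l=0$, the space $U^+\xi_{w\lambda}$ is $U_i$-invariant, and it contains $U^+\xi_{w_1\lambda}$. So the first claim follows by induction from (\ref{EqStep}). For $p>0$, the vector $\eta_p$ is orthogonal to $U^+\eta_0$ because of its weight. So only $\eta'=\eta_0$ contributes to (\ref{EqStep}) when $\eta=\eta_p$. Finally, $u_{\eta_p,\eta_0}$ restricts to a non-zero multiple of $u_{00}^{l-p}u_{10}^p$.\end{proof}

\begin{Prop}\label{Strip} Let $y\in M_S'$. Its component from $\Ks_{\bw\tor}$ to $\Ks_{\bw'\tor}$ is zero if $w\neq w'$, and lies in $1\otimes\Li(T)$ if $w=w'$.\end{Prop}

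\begin{proof} Consider operators $G$ on $\Ds$ with a formal adjoint preserving $\Ds$. Say that $y$ \emph{weakly commutes} with $G$ if
\[\langle yG\zeta,\zeta'\rangle=\langle y\zeta,G^\dagger\zeta'\rangle,\qquad\zeta,\zeta'\in\Ds,\]
and the same holds with $G$ and $G^\dagger$ interchanged. These $G$ form a $^*$-algebra, which contains $G^{-1}$ whenever $G$ and $G^\dagger$ are bijections of $\Ds$. It contains the images of the generators and $v^{-1}$, hence all of $\pi(\Os^+)$ by Lemma \ref{LemGen}.

Let $w\neq w'$. Passing to $y^*$ and exchanging $w$ and $w'$ if necessary, we may assume that $w\rho-w'\rho\notin\sum_i\mathbb{N}\alpha_i$. By Lemma \ref{LemDem}, the element $x_{\xi_{w\rho}}$ acts bijectively on $\Ds_{\bw\tor}$ and as zero on $\Ds_{\bw'\tor}$. So the component vanishes.

For the second claim we show, by induction on an arbitrary reduced word $\bw$, that a bounded operator $y$ on $\Ks_{\bw\tor}$ which weakly commutes with $\pi_{\bw\tor}(\Os^+)$ lies in $1\otimes\Li(T)$. For the empty word this holds because the dominant weights generate $\Lambda$.

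Let $\bw=i\bw_1$, and apply Lemma \ref{LemDem} with $\lambda=\rho$, so that $l\geq1$. Multiply the operator for $p=l-1$ by the inverse of the one for $p=l$. We find that $y$ weakly commutes with $G\otimes1$, where $G=\pi_i(u_{00})\tn^{-1}$. Now $G$ is a weighted shift with non-zero weights, and $G^\dagger G$ has the distinct eigenvalues $q_i^{-2k}-q_i^2$ (if $i\in S$) or $q_i^{-2k}$ (if $i\notin S$). Hence $y=1\otimes y_1$.

In particular $y$ weakly commutes with $\pi_i(\Os)\otimes1$. On a finite-dimensional $U_i$-submodule, the matrix $(\pi_i(u_{\eta,\eta'}))$ has an inverse with entries in $\pi_i(\Os)$, given by the antipode of $\mathrm{Pol}(SU_{q_i}(2))$. Solving (\ref{EqStep}), we see that $y$ weakly commutes with $1\otimes\pi_{\bw_1\tor}(\Os^+)$. So the induction hypothesis applies to $y_1$.\end{proof}

From now on $X=(X_\bi):\Hs\to\Ks$, and
\[\Theta=X^*X=\lim_n\theta(s)^{*n}\theta(s)^n\in M.\]
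In the polar decomposition $X=Y\Theta^{1/2}$, the operator $Y$ is an isometry. From $vX=X\theta(s)$ we get $vY=Y\sigma$, where $\sigma$ is the isometry with $\sigma\Theta^{1/2}=\Theta^{1/2}\theta(s)$. As $\Theta^{1/2}$ has dense range, $\sigma\in M$. By Proposition \ref{Wave}, the spaces $v^{-n}Y\Hs$ have dense union. So $v$ is the minimal unitary extension of $\sigma$, and the formula
\[\widehat{f}\,v^{-n}Y=v^{-n}Yf\]
defines an injective normal unital $^*$-homomorphism $f\mapsto\widehat{f}$ from $M'$ to $B(\Ks)$.

\begin{Prop}\label{Hat} The map $f\mapsto\widehat{f}$ is an isomorphism of $M'$ onto $M_S'$. For $f\in\mathrm{Mor}(\bi,\bj)$, extended by zero to $\Ks_\bi$, we have $\widehat{f}=\lim_nv_\bj^{-n}fv_\bi^n$ strongly. In particular $\widehat{f\otimes g}=\widehat{f}\otimes\widehat{g}$.\end{Prop}

\begin{proof} We have $\widehat{f}v^{-n}X=v^{-n}Xf$. So $\widehat{f}$ commutes with the closure of each generator on a core, by Proposition \ref{Wave}, and $\widehat{f}\in M_S'$.

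The algebra $1\otimes\Li(T)$ lies in $\mathrm{Mor}(\bw\tor,\bw\tor)$ and is mapped onto the algebra $1\otimes\Li(T)$ on $\Ks_{\bw\tor}$. So by Proposition \ref{Strip}, the image contains all components of elements of $M_S'$ between the spaces $\Ks_{\bw\tor}$. For a general word $\bi$, Lemma \ref{LemRed} provides $g_k\in\mathrm{Mor}(\bi,\bw\tor)$ with $\sum_kg_k^*g_k=1$. Choose $h_l$ in the same way for $\bj$. Any $y\in M_S'\cap B(\Ks_\bi,\Ks_\bj)$ then satisfies
\[y=\sum_{k,l}\widehat{h}_l^*\big(\widehat{h}_l\,y\,\widehat{g}_k^*\big)\widehat{g}_k.\]
As the image is a von Neumann algebra, it contains $y$.

On a fixed word we have $\|v^nX-\theta(s)^n\|\to0$. Hence
\[\lim_nv^{-n}fv^nX\zeta=\lim_nv^{-n}\theta(s)^nf\zeta=Xf\zeta=\widehat{f}X\zeta.\]
The limit formula follows on the dense space $\Ds'_\bi$, and so everywhere. The last claim follows from $v_{\bi\bj}=v_\bi\otimes v_\bj$.\end{proof}

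\section{A Morita equivalence between the duals}

\begin{Theorem}\label{Main} Let $(a_{ij})_{i,j\in I}$ be any symmetrizable generalized Cartan matrix, let $0<q<1$, and let $S\subseteq I$.
\begin{enumerate}
\item The pair $(M_S,\Delta)$, with $\Delta$ determined by (\ref{EqDelta}), is a von Neumann bialgebra. We have $M_I=M$, and
\[M_S\cong\prod_{w\in W}B(\Ks_\bw)\,\bar{\otimes}\,\Li(T)\]
by the map $y\mapsto(y_{\bw\tor})_w$.
\item There is a unitary 2-cocycle $\Omega_S\in M\bar{\otimes}M$ such that
\[(M_S,\Delta)\cong\big(M,\ \Omega_S\Delta(\,\cdot\,)\Omega_S^*\big).\]
\item The $2^{|I|}$ cocycles $\Omega_S$ are pairwise non-cohomologous.
\end{enumerate}\end{Theorem}

\begin{proof} For $S=I$ we have $X=1$, so Proposition \ref{Hat} gives $M_I=M$. For any $S$, an element of $M_S$ is determined by its components $y_{\bw\tor}$, by Lemma \ref{LemRed} and Proposition \ref{Hat}. The commutant of $M_S$ on $\bigoplus_w\Ks_{\bw\tor}$ is $\prod_w1\otimes\Li(T)$. This gives the product decomposition.

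Put $p_k=\sigma^k(1-\sigma\sigma^*)\sigma^{*k}\in M$, and choose a bijection $\nu:\mathbb{N}\to\mathbb{Z}$. By the Wold decomposition of $\sigma$,
\[z=Y\Big(1-\sum_kp_k\Big)+\sum_kv^{\nu(k)-k}Yp_k\]
is a unitary $\Hs\to\Ks$. It satisfies $\widehat{f}z=zf$ for $f\in M'$. So $z=(z_\bi)$, and $z^*M_Sz=M$ by Proposition \ref{Hat}. Define
\[\Omega_S=(z^*\otimes z^*)\Delta(z).\]
Since $\widehat{f\otimes g}=\widehat{f}\otimes\widehat{g}$, this unitary commutes with $M'\bar{\otimes}M'$, and so lies in $M\bar{\otimes}M$. Both sides of the cocycle identity have the components $(z_\bi^*\otimes z_\bj^*\otimes z_{\mathbf{k}}^*)z_{\bi\bj\mathbf{k}}$. For $y\in M_S$ we have
\[(z^*\otimes z^*)\Delta(y)(z\otimes z)=\Omega_S\Delta(z^*yz)\Omega_S^*.\]
This proves the second claim, and the rest of the first.

Fix $i\in I$. By Lemma \ref{LemRed} and Proposition \ref{Hat}, $y_{i\tor i\tor}$ depends only on $y_{i\tor}$. So the summand $B(\Ks_i)\bar{\otimes}\Li(T)$ is a quotient bialgebra of $M_S$. If $i\in S$, it comes from a compact quantum group, and has a normal two-sided invariant state. If $i\notin S$, it has none. Indeed, such a state is unique, and would thus be invariant under conjugation by the group-like unitary $\tv^{c_i}\otimes\chi_\varpi$, whereas no normal state on $B(l^2(\mathbb{Z}))$ is invariant under a shift. Cohomologous cocycles give bialgebras which are isomorphic by an inner automorphism of $M$, and this preserves the summands. So the class of $\Omega_S$ determines $S$.\end{proof}

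\noindent\emph{Remark:} The commutant of the operators $\widehat{f}\oplus f$ on $\Ks\oplus\Hs$ is a linking von Neumann algebra between $M_S$ and $M$, with off-diagonal corner $N=zM$. The formula $\Delta(y)_{\bi,\bj}=y_{\bi\bj}$ defines its coproduct. This is the Morita equivalence of the title, in the sense of \cite{DC1} and \cite{DC4}. It does not depend on the choice of $\nu$.

\section{The C$^*$-algebraic setting}

In this section we omit $\theta$ from the notation. Let $A\subseteq M$ be the unital C$^*$-algebra generated by $\Os$. Let $\mathcal{E}$ be the norm closure of $\bigcup_nv^{-n}XA$, and $B$ the closed linear span of $\mathcal{E}\mathcal{E}^*$. Put
\[Z_S(q)=\sum_{\alpha>0,\ \deg\alpha>0}\mathrm{mult}(\alpha)\,q^{2(\rho,\alpha)}.\]

\begin{Theorem}\label{Cont}\quad
\begin{enumerate}
\item The operator $X$ is bounded below if and only if $Z_S(q)<\infty$.
\item Suppose that $Z_\emptyset(q)<\infty$. Then, for every $S$, the C$^*$-algebra $B$ is $\sigma$-weakly dense in $M_S$ and has a full corner isomorphic to $A$. Moreover
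\[\Delta(A)\subseteq A\otimes A,\qquad\Delta(\mathcal{E})\subseteq\mathcal{E}\otimes\mathcal{E},\qquad\Delta(B)\subseteq B\otimes B,\]
and $\Delta(\mathcal{E})(A\otimes A)$ spans a dense subspace of $\mathcal{E}\otimes\mathcal{E}$.
\end{enumerate}\end{Theorem}

\begin{proof} We begin with two estimates which always hold. By Lemma \ref{LemUni}, $1-s^*s=\sum_\eta x_\eta^*x_\eta$, summed over the basis vectors of $V_\varpi$ of positive degree. So (\ref{EqCom}) gives $s^{*n}(1-s^*s)s^n\leq r^{2n}$, and
\begin{equation}\label{EqRate}0\leq s^{*n}(1-\Theta)s^n=s^{*n}s^n-\Theta\leq Cr^{2n}.\end{equation}
In particular $\Theta\in A$. If $y$ is one of these $x_\eta$, Lemma \ref{LemUni} also gives $yy^*\leq1-ss^*$. As $s^*(1-ss^*)s\leq1-s^*s$, it follows that
\begin{equation}\label{EqAdj}\|y^*s^n\|\leq r^{n-1}.\end{equation}

Let $N_\beta$ be the coefficient of $e^{-\beta}$ in $\prod_{\alpha>0,\,\deg\alpha>0}(1-e^{-\alpha})^{-\mathrm{mult}(\alpha)}$. The space of depth $\beta$ in $V_{n\varpi}$ has dimension at most $N_\beta$, with equality for large $n$. This follows from the classical presentation of $V_{n\varpi}$ \cite[Corollary 10.4]{Kac}. Note that $Z_S(q)$ is finite if and only if $\sum_\beta N_\beta q^{2(\rho,\beta)}$ is.

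\medskip
\emph{Suppose that $Z_S(q)=\infty$.} Multiplying the second matrix of Lemma \ref{LemUni} with the first, on different legs, gives a unitary corepresentation of $(M,\Delta)$ on the Hilbert space completion of $\overline{V}_{n\varpi}\odot V_{n\varpi}$. Its diagonal coefficient at $\overline{\xi}_{n\varpi}\otimes\xi_{n\varpi}$ is $s^{*n}s^n$. Let $h_i$ be the Haar state of the summand of $M$ at the word $i\tor$. Slicing the corepresentation with $h_i$ gives the orthogonal projection $e_i$ onto the $U_i$-invariant vectors of weight zero. Slicing with a convolution product of the states $h_i$ gives the corresponding product of the $e_i$.

By Halperin's theorem \cite{Hal}, the powers of $\prod_ie_i$ converge strongly to the projection onto the intersection of the ranges. A vector in this intersection corresponds to an endomorphism of the simple module $V_{n\varpi}$, so it is a multiple of $\sum_\eta q^{(\rho,\beta(\eta))}\overline{\eta}\otimes\eta$. Hence there are states on $M$ whose values at $s^{*n}s^n$ tend to
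\[\Big(\sum_{\eta\in V_{n\varpi}}q^{2(\rho,\beta(\eta))}\Big)^{-1},\]
read as zero if the sum diverges. These numbers tend to zero with $n$. As $\Theta\leq s^{*n}s^n$, the operator $\Theta$ is not invertible.

\medskip
\emph{Suppose that $Z_S(q)<\infty$.} For $g\in A$ with $0\leq g\leq1$, put $\Phi_n(g)=\sum_{\eta\in V_{n\varpi}}x_\eta^*gx_\eta$. Then $\Phi_n(1)=1$. Given $\varepsilon>0$, choose $D$ such that the sum of $N_\beta q^{2(\rho,\beta)}$ over the $\beta$ of height $>D$ is less than $\varepsilon$.By Lemma \ref{LemUni}, the $\eta$ whose depth has height $>D$ contribute at most $\varepsilon$ to $\Phi_n(g)$. The remaining part can be computed in $V_\varpi^{\otimes n}$. It is a sum of terms $(y_1\cdots y_n)^*g(y_1\cdots y_n)$, where the $y_k$ come from basis vectors of $V_\varpi$ and the total depth has height at most $D$. For $n\geq D$, at least $n-D$ of the $y_k$ equal $s$. Moving these to the left produces a positive scalar which is at most one. So there is a finite set $\mathcal{Y}$ of products of length $D$, independent of $n$, with
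\begin{equation}\label{EqPhi}\Phi_n(g)\leq\varepsilon+n^D\sum_{y\in\mathcal{Y}}y^*s^{*(n-D)}gs^{n-D}y.\end{equation}
Take $g=1$, $\varepsilon=1/2$ and $n$ large. By (\ref{EqRate}), we see that $\sum_{y\in\mathcal{Y}}y^*\Theta y$ is invertible.

Consider any unital representation of $A$, and a vector $\zeta$ in the kernel of $\Theta$. This means that $s^n\zeta\to0$. If $y$ is a generator of degree one coming from $V_\varpi$, then (\ref{EqAdj}) gives
\[\|s^ny\zeta\|^2=r^{-n}\langle y^*s^ny\zeta,s^n\zeta\rangle\leq C\|s^n\zeta\|\to0.\]
By Lemma \ref{LemGen}, the kernel of $\Theta$ is then invariant under all $x_\eta$ with $\eta\in V_\varpi$, hence under $\mathcal{Y}$. So $\zeta=0$. Thus no state of $A$ vanishes at $\Theta$, and $\Theta$ is invertible. This proves the first claim.

\medskip
Still assuming $Z_S(q)<\infty$, we derive a formula for $\Delta(X)$. Write $\xi=\xi_{n\varpi}$. On each pair of words, $\Delta(X)$ is the limit of $(v\otimes v)^{-n}\Delta(s^n)$, and $\Delta(s^n)=\sum_\eta u_{\xi,\eta}\otimes x_\eta$. The term $\eta=\xi$ contributes $X\otimes X$. Since the row $(u_{\xi,\eta})_\eta$ is a contraction, we get
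\begin{equation}\label{EqDom}(\Delta(X)-X\otimes X)^*(\Delta(X)-X\otimes X)\leq1\otimes(1-\Theta).\end{equation}
For the same reason,
\begin{equation}\label{EqZero}\|\Delta(s^n)^*(1\otimes(1-\Theta))\Delta(s^n)\|\leq\|\Phi_n(1-\Theta)\|\to0,\end{equation}
where the convergence comes from (\ref{EqPhi}) and (\ref{EqRate}). Now $\Delta(X)\Delta(s^n)=(v\otimes v)^n\Delta(X)$. So (\ref{EqDom}) and (\ref{EqZero}) show that
\begin{equation}\label{EqDX}\Delta(X)=\lim_n\,(v^{-n}X\otimes v^{-n}X)\Delta(s^n)\quad\textrm{in norm}.\end{equation}

\emph{Suppose finally that $Z_\emptyset(q)<\infty$.} By Lemma \ref{LemUni}, $\sum_{\eta'}\|u_{\eta',\eta''}\|^2$ is finite for each vector $\eta''$ in each $V_\lambda$. As the rows are contractions, the series $\sum_{\eta'}u_{\eta,\eta'}\otimes u_{\eta',\eta''}$ converges in norm. So $\Delta(A)\subseteq A\otimes A$, and the other two inclusions follow from (\ref{EqDX}). By (\ref{EqDom}) and (\ref{EqRate}), the elements $\Delta(v^{-n}X)(s^n\otimes s^n)$ tend to $X\otimes X$ in norm, which gives the density statement. Lastly, $Y=X\Theta^{-1/2}$ lies in $\mathcal{E}$, and $B$ is the closure of $\bigcup_nv^{-n}YAY^*v^n$. Hence $B$ is $\sigma$-weakly dense in $M_S$, and $YAY^*$ is a full corner.\end{proof}

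\noindent\emph{Remark:} In finite and affine type, the sum of the multiplicities of the roots of height $k$ is bounded in $k$. So the second part applies for all $0<q<1$. In general this sum is at most $|I|^k$, and the second part applies for small $q$. If it grows exponentially, the first part shows that for $S=\emptyset$ the operator $X$ is not bounded below when $q$ is close to $1$, although Theorem \ref{Main} remains valid.

\section{Finite type and quantum flag manifolds}

Let now $K$ be a simply connected compact semisimple Lie group, with weight lattice $\Lambda$, and let $w_0\in W$ be the longest element. By Lemma \ref{LemRed}, the summand of $M_S$ at $w_0$ is a quotient bialgebra. For $S=I$ it is $\Li(K_q)$, because the Haar state is given on it by a positive injective trace class operator and the Haar measure of $T$ \cite{RY}. For general $S$ we denote it by $\Li(\mathbb{H}_S)$. From now on, all operators are restricted to this summand.

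By Theorem \ref{Main}, $\Li(\mathbb{H}_S)$ is a unitary cocycle twist of $\Li(K_q)$. Since such twists admit invariant weights \cite{DC2}, $\mathbb{H}_S$ is a locally compact quantum group. For $K=SU(2)$ and $S=\emptyset$, it is generated by $a=\tv\otimes\chi_\omega$ and the closure $b$ of $-q\tn\otimes\chi_\omega$. By (\ref{EqDelta}), $a$ is group-like and $\Delta(b)$ is the closure of $b\otimes a+a^*\otimes b$. This is $\widetilde{E}_q(2)$ \cite{Wor1}, and we recover the theorem of \cite{DC1}.

In \cite{DC1} the twist was obtained from the standard Podle\'{s} sphere, and we show that this too generalizes. Let $S\neq I$, and let $S^*$ be the image of $S$ under $-w_0$. Let $\mathcal{F}\subseteq\Li(K_q)$ be the left coideal of elements invariant under the Levi subgroup of type $S^*$. We may choose $\bw_0=\bw'\bw''$, where $\bw''$ represents the longest element for $S^*$. By \cite[Proposition 5.7 and Theorem 5.9]{SD}, we then have $\mathcal{F}=B(\Hs_{\bw'})\otimes1$.

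By \cite{DC2} (see also \cite[Section 1.1]{DC1}), the coaction on this type $I$ factor gives a linking quantum groupoid between $\Li(K_q)$ and a von Neumann algebraic quantum group $P_{\mathcal{F}}$, with off-diagonal corner $N_{\mathcal{F}}$. It comes with a unitary $\mathcal{G}\in N_{\mathcal{F}}\bar{\otimes}\mathcal{F}$ such that
\[(\Delta\otimes\iota)(\mathcal{G})=\mathcal{G}_{13}\mathcal{G}_{23},\qquad\Delta(y)=\mathcal{G}^*(1\otimes y)\mathcal{G}\quad(y\in\mathcal{F}).\]

\begin{Theorem}\label{Flag} This linking quantum groupoid is isomorphic to the summand at $w_0$ of the one in Section 4, by an isomorphism which fixes $\Li(K_q)$. In particular $P_{\mathcal{F}}\cong\Li(\mathbb{H}_S)$.\end{Theorem}

\begin{proof} Put $\xi'=\xi_{w_0\varpi}$ and $\gamma=u_{\xi_\varpi,\xi'}$. The computation of Lemma \ref{LemDem}, applied to $\gamma^*$ and the dual module of $V_\varpi$, shows that up to a phase
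\[\gamma=\tn^{l_1}\otimes\cdots\otimes\tn^{l_N}\otimes\chi_{w_0\varpi},\]
with $l_k>0$ exactly at the letters of $\bw'$. So the phase $\mathfrak{u}$ of $\gamma$ is a central unitary, and $p=\lim_n\gamma^{*n}\gamma^n$ is a minimal projection of $\mathcal{F}$. As $\sum_\eta u_{\eta,\xi'}^*u_{\eta,\xi'}=1$, we have $u_{\eta,\xi'}p=0$ for $\eta\perp\xi_\varpi$. Hence
\begin{equation}\label{EqGam}\Delta(\gamma)(1\otimes p)=s\otimes\mathfrak{u}p.\end{equation}
Choose matrix units $e_{kl}$ of $\mathcal{F}$ with $e_{00}=p$, and let $g=\mathcal{G}_{00}$. Then (\ref{EqGam}) gives
\[g^*g\otimes p=(1\otimes p)\Delta(p)(1\otimes p)=\Theta\otimes p.\]

The vector $\xi'$ is $U_j$-invariant for $j\in S^*$, so $u_{\eta,\xi'}\mathfrak{u}^*\in\mathcal{F}$. Hence $\Delta(\gamma)(1\otimes\mathfrak{u}^*)$ and its phase $\mathfrak{w}=\Delta(\mathfrak{u})(1\otimes\mathfrak{u}^*)$ lie in $\Li(K_q)\bar{\otimes}\mathcal{F}$. (For the full flag manifold, these unitaries appear in \cite{Tom}.) Since $\mathfrak{w}$ commutes with $\Delta(\mathcal{F})$, there is a unitary $\widetilde{v}\in P_{\mathcal{F}}$ with $\mathcal{G}\mathfrak{w}\mathcal{G}^*=\widetilde{v}\otimes1$. It is group-like, because
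\[(\Delta\otimes\iota)(\mathfrak{w})=(\iota\otimes\Delta)(\mathfrak{w})\mathfrak{w}_{23}=\mathcal{G}_{23}^*\mathfrak{w}_{13}\mathcal{G}_{23}\mathfrak{w}_{23}.\]
Using $p\mathfrak{u}=p\gamma$ and (\ref{EqGam}), we also find
\[\widetilde{v}g\otimes p=\mathcal{G}\Delta(p)\Delta(\gamma)(1\otimes p\mathfrak{u}^*)=gs\otimes p.\]
So $v^{-n}Xy\mapsto\widetilde{v}^{-n}gy$, for $y\in\Li(K_q)$, is well defined and preserves the $\Li(K_q)$-valued inner products. It extends to a normal module embedding $\Psi:N\to N_{\mathcal{F}}$.

We have $\Delta(g)-g\otimes g=\sum_{k\neq0}\mathcal{G}_{0k}\otimes\mathcal{G}_{k0}$. By unitarity of $\mathcal{G}$, the inequality (\ref{EqDom}) therefore holds with $g$ in place of $X$. By (\ref{EqZero}), so does (\ref{EqDX}), with $\widetilde{v}$ in place of $v$. Thus $\Psi$ intertwines the coproducts.

The coproduct of $\Li(\mathbb{H}_S)$ is unital, so the range projection $e\in P_{\mathcal{F}}$ of $\Psi$ satisfies $\Delta(e)=e\otimes e$. In a von Neumann algebraic quantum group, a non-zero projection with $\Delta(e)\leq e\otimes1$ equals $1$ \cite[Lemma 6.4]{KV}. Hence $\Psi$ is surjective, and extends to the required isomorphism.\end{proof}

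\noindent\emph{Remark:} Up to exchanging left and right, the case $S=\emptyset$ identifies the quantum group denoted $G_{q,\Omega}$ in \cite{Tom}.

\end{document}
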